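\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[unicode]{hyperref}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{para}[thm]{\bf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\an}{\text{-}\mathrm{an}}
\newcommand{\Fl}{{\mathscr F\!\ell}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
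\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\sS}{\mathscr S}
\newcommand{\kg}{\mathfrak g}
\newcommand{\kb}{\mathfrak b}
\newcommand{\kn}{\mathfrak n}
\newcommand{\kh}{\mathfrak h}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Borel eigenvectors of arbitrary weight]{On Borel eigenvectors of arbitrary weight in the completed cohomology of modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pan determined the Borel eigenvectors of integral weight in the locally analytic completed cohomology of modular curves. We extend his description to every $p$-adic weight, with no non-Liouville hypothesis. For a non-integral weight, we show that the answer suggested by higher Coleman theory is correct if and only if the weight is non-Liouville. In each Liouville weight it gives a proper dense subspace, which is cut out by a growth condition and misses some systems of Hecke eigenvalues altogether. An eigensystem that is irreducible at $p$ occurs in this subspace exactly when a formal solution of the differential equation of its $(\varphi,\Gamma)$-module converges.
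\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix a prime $p$ and put $C=\mathbb C_p$. Fix a tame level $K^p$ contained in the principal congruence subgroup of some level $\geq3$ prime to $p$. Emerton's completed cohomology \cite{Eme06} of the modular curves,
\[\tilde H=\Big(\varprojlim_n\varinjlim_{K_p}H^1(Y_{K^pK_p}(\mathbb C),\cO_C/p^n)\Big)[1/p],\]
is a unitary Banach representation of $\GL_2(\Q_p)$. Its space $H=\tilde H^{\la}$ of locally analytic vectors carries an action of $\kg=\mathfrak{gl}_2(C)$ and a Sen operator $\Theta$. Let $B$ be the upper triangular subgroup and $\kb\subset\kg$ the corresponding subalgebra. We write $\mu=(k_1,k_2)\in C^2$ for the character $\mat ab0d\mapsto k_1a+k_2d$ of $\kb$, and $H_\mu$ for its eigenspace in $H$. Throughout the paper
\[k=k_2-k_1,\qquad \chi=(k_2,k_1).\]

For $k\neq1$, Pan \cite[Theorems 1.0.1 and 5.4.2]{Pan22} found a decomposition
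\[H_\mu=M_{\mu,1}\oplus M_{\mu,w}\]
into eigenspaces of $\Theta$, with eigenvalues $k_1$ and $k_2-1$. The second summand is a space of overconvergent modular forms of weight $2-k$, slightly modified if $k=2$; see also Howe \cite{How21}. Pan described the first summand for $k\in\Z$, and he treated $k=1$ separately. His theorem leaves $M_{\mu,1}$ undetermined for $k\notin\Z$.

There is an obvious candidate. Let $\Fl=\mathbb P^1$ be the target of the Hodge--Tate period map, $\infty$ the point fixed by $B$, and $j:\A^1\to\Fl$ its complement. Modular forms of finite level and $p$-adic weight $\chi$ form a sheaf $\omega^\chi$ on $\A^1$ (see \ref{sheaf}). The group
\[H^1_c(\omega^\chi):=H^1(\Fl,j_!\omega^\chi)\]
is the degree one space of higher Coleman theory \cite{BP21}, taken with all slopes. Call $k\notin\Z$ \emph{Liouville} if
\[\liminf_{i\to+\infty}|k+i|^{1/i}=0.\]
If $k\notin\Z$ is not Liouville, then $M_{\mu,1}=H^1_c(\omega^\chi)$ by the calculations in \cite[\S5.2]{Pan22}. Pilloni \cite{Pil24} recast these calculations in terms of equivariant sheaves. Boxer, Calegari, Gee and Pilloni \cite[\S4]{BCGP25} extended them to Shimura varieties of Hodge type, again for non-Liouville weights. The excluded weights form a dense $G_\delta$ subset of $\Z_p$. One would like to know whether the hypothesis can be dropped and, if not, what the answer is. We settle both questions for modular curves.

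Let $M^\dagger_\chi$ be Pan's space of overconvergent forms of weight $\chi$. Let $\sS_\chi$ be the space of sequences $(f_i)_{i\geq0}$ in $M^\dagger_\chi$ that are defined on a common affinoid of a common finite level, with norms growing at most exponentially (see \ref{modseq}). An element $\mat ab0d\in B$ acts on the $i$-th entry by its natural action multiplied by $(a/d)^i$. Put
\[d_k:\sS_\chi\to\sS_\chi,\qquad (f_i)_i\mapsto((k+i)f_i)_i.\]
Let $\cA_\mu$ be the space of entire functions on $\A^1$, viewed as a completion of the dual Verma module of highest weight $\mu$ (see \ref{verma}). Finally, for an integer $a\geq1$, Pan's theorem embeds a twist of the coherent cohomology $\varinjlim_{K_p}H^1(X_{K^pK_p,C},\omega^{-a})$ in $M_{(k_2+a,k_2),1}$. We call the elements of the image \emph{classical classes of weight $-a$}.

\begin{thm}[Theorems \ref{exact}, \ref{limits} and \ref{hom}]\label{main}
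Let $\mu\in C^2$ be any weight with $k\neq0,1$.
\begin{enumerate}
\item There is a natural exact sequence
\[0\to\ker d_k\to H^1_c(\omega^\chi)\to M_{\mu,1}\to\coker d_k\to0.\]
It is equivariant for $B$, the Hecke operators away from $p$, and the stabilizer of $\mu$ in $G_{\Q_p}$.
\item Cup product gives an isomorphism
\[H^1_c(\omega^\chi)\xrightarrow{\ \sim\ }\Hom^{\mathrm{cont}}_{\kg}(\cA_\mu,H)^{\Theta=k_1},\]
under which the middle arrow in (1) is evaluation at $1$. In particular, if $k\notin\Z_{\leq0}$ and $u^-=\mat0010$, then $H^1_c(\omega^\chi)$ is the space of $v\in M_{\mu,1}$ such that
\[\limsup_{i\to\infty}\Big\|\frac{(u^-)^iv}{k(k+1)\cdots(k+i-1)}\Big\|^{1/i}<\infty.\]
\item If $k\notin\Z_{\leq0}$, this subspace is dense in $M_{\mu,1}$. If $k\in\Z_p$, then $M_{\mu,1}$ is exactly the set of limits in $H$ of sequences of classical classes whose weights tend $p$-adically to $k$.
\end{enumerate}
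\end{thm}

Together with Pan's results for $k=0,1$, this covers every character of $\kb$. For $k\in\Z$, part (1) is his description of $M_{\mu,1}$. We also make the extension in (1) explicit, by expanding every vector of $M_{\mu,1}$ in a series \eqref{series}.

The next result shows that the non-Liouville hypothesis cannot be weakened at all, even if one only asks for an abstract isomorphism of Hecke modules.

\begin{thm}[Theorem \ref{sharp}]\label{sharpI}
For $k\notin\Z$ the following are equivalent.
\begin{enumerate}
\item $k$ is not Liouville.
\item The map $H^1_c(\omega^\chi)\to M_{\mu,1}$ is an isomorphism.
\item Every system of Hecke eigenvalues occurring in $M_{\mu,1}$ occurs in $H^1_c(\omega^\chi)$.
\end{enumerate}
\end{thm}

Here a system \emph{occurs} in a space if it has a non-zero eigenvector there. The failure is invisible in finite slope: for $k\notin\Z$, every generalized $U_p$-eigenvector in $M_{\mu,1}$ with non-zero eigenvalue lies in $H^1_c(\omega^\chi)$ (Corollary \ref{fs}).

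We deduce Theorem \ref{sharpI} from a Galois-theoretic criterion. Let $\lambda:\T(K^p)\to\overline\Q_p$ be a point of the big Hecke algebra and $\rho_\lambda$ its Galois representation, normalized as in \cite[6.1.1]{Pan22}. The $(\varphi,\Gamma)$-module of $\rho_\lambda|_{G_{\Q_p}}$ over the Robba ring has a connection $\nabla$. It has a regular singularity at $\zeta-1$ for each $\zeta\in\mu_{p^\infty}$ of large order.

\begin{thm}[Theorem \ref{global}]\label{galI}
Suppose that $\rho_\lambda|_{G_{\Q_p}}$ is irreducible with Hodge--Tate--Sen weights $-k_1-1$ and $-k_2$, and that $k\notin\Z$. Then $\lambda$ occurs in $M_{\mu,1}$. It occurs in $H^1_c(\omega^\chi)$ if and only if the formal solution of $\nabla e=(k_1+1)e$ at $\zeta-1$, which is unique up to a scalar, has positive radius of convergence.
\end{thm}

\begin{rem}
The first assertion is implicit in \cite[Theorem 6.4.11]{Pan22}; the criterion is the new part. It is an analogue, in non-integral weight, of the theorem that regular de Rham eigensystems are classical, due to Emerton and reproved in \cite{Pan26}. Indeed, for an integer $k\leq-1$ the image of $H^1_c(\omega^\chi)$ consists of the classical classes, and a formal solution not vanishing at $\zeta-1$ exists precisely when the representation is de Rham up to twist. We do not prove Theorem \ref{galI} for representations that are reducible at $p$. Theorems \ref{main} and \ref{sharpI} have no such restriction.
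\end{rem}

We now describe the proofs and their sources. Part (1) of Theorem \ref{main} stays close to \cite[\S5.2]{Pan22}. The underlying exact sequence of $\kn$-cohomology is there, and \cite[Remark 5.2.14]{Pan22} already places the Liouville numbers in the continuous spectrum of an operator on the stalk at $\infty$. We identify the cokernel equivariantly. We then lift its elements to explicit \v Cech cocycles that vary continuously with the weight, and this gives (3). For (2) we apply powers of $u^-$ to these cocycles. When $k+i$ is very small, no earlier denominator $k+j$ is small, so a single term controls the growth. Theorem \ref{galI} follows by translating the growth condition through Colmez's description of the $p$-adic local Langlands correspondence and his Kirillov model. Finally, a Gauss sum calculation shows that non-split trianguline modules of the relevant Liouville weight always have a divergent solution.

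The role of Liouville numbers in $p$-adic differential equations goes back to Clark \cite{Cla66}. Bitoun and Bode \cite{BB21} found a similar obstruction for direct images of analytic $\mathcal D$-modules. The distinction between maps from Verma modules and from their duals is familiar from the adjunction formulas of Emerton and Breuil for Jacquet modules; see \cite{Bre15}.

The plan is as follows. In \S\ref{sec2} we study the growth condition in an arbitrary unitary representation. In \S\ref{sec3} we prove Theorem \ref{main}. In \S\ref{sec4} we prove Theorems \ref{galI} and \ref{sharpI}.

\subsection*{Notation}
Put $G=\GL_2(\Q_p)$, $G_n=1+p^nM_2(\Z_p)$ for $n\geq2$, and $n_b=\mat1b01$. The operator $U_p=\sum_{j=0}^{p-1}\mat pj01$ acts on the invariants of $N_0=\{n_b:b\in\Z_p\}$. We use the basis
\[u^+=\mat0100,\quad u^-=\mat0010,\quad h=\mat100{-1},\quad z=\mat1001\]
of $\kg$, and put $\kn=Cu^+$. The cyclotomic character has Hodge--Tate weight $-1$, so Hodge--Tate--Sen weights are the negatives of the eigenvalues of the Sen operator. A sequence $(w_i)$ in a normed space is \emph{moderate} if $\|w_i\|\leq cR^i$ for some constants $c,R$.

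\section{Moderate vectors}\label{sec2}
In this section $L$ is a closed subfield of $C$ containing $k_1$ and $k_2$. Lie algebras have coefficients in $L$, and $\Pi$ is a unitary $L$-Banach representation of $G$.

\subsection{Analytic norms}
\begin{para}\label{norms}
The space $\Pi^{\la}$ is the union of the Banach spaces $\Pi^{G_n\an}$ of $G_n$-analytic vectors. If $X_1,\dots,X_4$ are the elementary matrices, the norm on $\Pi^{G_n\an}$ is
\begin{equation}\label{annorm}
\|w\|_{G_n}=\sup_{\mathbf m\in\Z_{\geq0}^4}\Big\|\frac{p^{n|\mathbf m|}}{\mathbf m!}X_1^{m_1}\cdots X_4^{m_4}w\Big\|.
\end{equation}
The Lie algebra acts on $\Pi^{G_n\an}$ by bounded operators. For fixed $w\in\Pi^{\la}$, the norms $\|w\|_{G_n}$ are non-increasing in $n$ and equal $\|w\|$ for large $n$; see \cite[\S2.1]{Pan22}. A sequence or series is said to converge in $\Pi^{\la}$ if it converges in some $\Pi^{G_n\an}$.

We will use the following form of Grothendieck's factorization theorem.
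\end{para}

\begin{lem}\label{baire}
Let $\phi:X\to Y$ and $\psi_j:W_j\to Y$, $j\geq1$, be continuous linear maps of Banach spaces with $\phi(X)\subset\bigcup_j\psi_j(W_j)$. Then there are $j$ and $c$ such that for every $x\in X$ we have $\phi(x)=\psi_j(w)$ for some $w\in W_j$ with $\|w\|\leq c\|x\|$.
\end{lem}

\begin{proof}
The images of the Banach spaces $X\times_YW_j$ cover $X$, so one of them is not meagre. By the open mapping theorem the corresponding projection to $X$ is surjective and open.
\end{proof}

\subsection{The dual Verma module}
\begin{para}\label{verma}
Let $\kg$ act on $L[x]$ by
\begin{equation}\label{vermaact}
u^+=\frac d{dx},\quad h=-2x\frac d{dx}-k,\quad u^-=-x^2\frac d{dx}-kx,\quad z=k_1+k_2.
\end{equation}
This is the dual Verma module of highest weight $\mu$. The same formulas define the action on the Fr\'echet space $\cA_\mu$ of entire power series. Note that $u^-x^i=-(k+i)x^{i+1}$. So $L[x]$ is generated by $1$ if $k\notin\Z_{\leq0}$, and by $x^{1-k}$ otherwise.
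\end{para}

\begin{lem}\label{upgrade}
For a $\kg$-homomorphism $\Phi:L[x]\to\Pi^{\la}$ the following are equivalent.
\begin{enumerate}
\item The sequence $(\Phi(x^i))$ is moderate in $\Pi$.
\item It is moderate in $\Pi^{G_n\an}$ for all large $n$.
\item $\Phi$ extends to a continuous $\kg$-homomorphism $\cA_\mu\to\Pi^{\la}$.
\end{enumerate}
\end{lem}

\begin{proof}
A linear map from $L[x]$ to a Banach space extends continuously to $\cA_\mu$ exactly when the images of the $x^i$ form a moderate sequence. This gives (2)$\Rightarrow$(3)$\Rightarrow$(1).

Assume $\|\Phi(x^i)\|\leq cR^i$ with $R\geq1$. Since $L[x]$ is finitely generated, its image lies in one $\Pi^{G_n\an}$. Each $X_j$ sends $x^i$ to $c'x^{i'}$ with $i'\leq i+1$ and $|c'|\leq c_0:=\max(1,|k_1|,|k_2|)$. Enlarge $n$ so that $c_0Rp^{1/(p-1)}\leq p^n$. Then \eqref{annorm} gives $\|\Phi(x^i)\|_{G_n}\leq cR^i$.
\end{proof}

\begin{defn}
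Suppose $k\notin\Z_{\leq0}$, so that $L[x]$ is also the Verma module. For $v\in\Pi^{\la}_\mu$, let $\Phi_v:L[x]\to\Pi^{\la}$ be the $\kg$-homomorphism with $\Phi_v(1)=v$, and put
\[v_i=\Phi_v(x^i)=\frac{(-u^-)^iv}{k(k+1)\cdots(k+i-1)}.\]
We call $v$ a \emph{moderate vector} if the sequence $(v_i)$ is moderate in $\Pi$.
\end{defn}

\begin{prop}\label{stable}
Suppose $k\notin\Z_{\leq0}$. The moderate vectors form a $B$-stable subspace of $\Pi^{\la}_\mu$. It contains every generalized eigenvector of $U_p$ in $(\Pi^{\la}_\mu)^{N_0}$ with non-zero eigenvalue.
\end{prop}

\begin{proof}
Let $\beta=\mat ab0d\in B$ act on $L[x]$ by $(\beta P)(x)=P((b+dx)/a)$. The derivative of this algebraic action is $X\mapsto X-\mu(X)$, so it is compatible with the adjoint action on $\kg$. Hence $P\mapsto\beta\Phi_v(\beta^{-1}P)$ is a $\kg$-homomorphism sending $1$ to $\beta v$. That is,
\[(\beta v)_i=\beta\,\Phi_v\big((ax-b)^i/d^i\big).\]
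The first assertion follows. The formula also gives $\|(U_pv)_i\|\leq\max_{l\leq i}p^{-l}\|v_l\|$.

Suppose that $\alpha\neq0$ and that $v'=U_pv-\alpha v$ is moderate. As soon as $p^{-i}<|\alpha|$, we obtain
\[|\alpha|\,\|v_i\|\leq\max\big(\|v'_i\|,\ \max_{l<i}\|v_l\|\big).\]
So $v$ is moderate. The second assertion follows by induction on the power of $U_p-\alpha$ that kills $v$.
\end{proof}

\section{\texorpdfstring{The $\mu$-isotypic part in arbitrary weight}{The isotypic part in arbitrary weight}}\label{sec3}
In this section $k\neq0,1$.

\subsection{Locally analytic functions at infinite level}
We collect the results of \cite{Pan22} that we need.

\begin{para}\label{cech}
Let $\cO$ be the direct image on $\Fl$ of the structure sheaf of the perfectoid modular curve. Let $\cO^{\sm}\subset\cO^{\la}\subset\cO$ be the subsheaves of smooth and of locally analytic sections. The Hodge--Tate sequence provides two sections $e_1,e_2$ of $\omega$ at infinite level, on which $\kg$ acts by the standard representation. Put $x=e_2/e_1$ and $y=1/x$, so that $\infty$ is the point $y=0$. Then
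\[u^+x=1,\qquad u^+y=-y^2,\qquad u^-y=1,\qquad n_by=y/(1+by).\]
For $m\geq0$ let
\[U_m=\{|y|\leq p^{-m}\},\qquad U'_m=\{|x|\leq p^m\},\qquad S_m=U_m\cap U'_m.\]
The cover $\{U_m,U'_m\}$ is a translate of the standard cover by a diagonal matrix. If $U$ is one of these three sets, then $\cO(U)$ is a Banach algebra for the supremum norm. For large $n$, the invariants $\cO(U)^{G_n}$ are the functions on an affinoid of the modular curve of level $K^pG_n$. Their union $\cO^{\sm}(U)$ is dense in $\cO(U)$; see \cite[4.1.7, 5.3.3]{Pan22}. The norms $\|\cdot\|_{G_n}$ on analytic vectors of $\cO(U)$ are submultiplicative.

By \cite[Theorem 4.4.6]{Pan22} and its proof, $\tilde H=H^1(\Fl,\cO)$ and $H=H^1(\Fl,\cO^{\la})$, and each of the covers above computes these groups. We write $[g]\in\tilde H$ for the class of $g\in\cO(S_m)$. The map $g\mapsto[g]$ is continuous, and it is $G_n$-equivariant for large $n$. It maps $\cO^{\la}(S_m)$ onto $H$, and it kills sections that extend to $U_m$.
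\end{para}

\begin{para}\label{sheaf}
The diagonal Cartan algebra has a horizontal action $\theta_\kh$ on $\cO^{\la}$ by derivations, commuting with $\kg$. The operator $\theta_\kh(\diag(0,1))$ induces $\Theta$ on $H$, and on $\A^1$ it equals $\diag(1,0)+xu^+$. The operator $\theta_\kh(z)$ equals $z$. Let $\cF\subset\cO^{\la}$ and $H^\chi\subset H$ be the $\chi$-eigenspaces of $\theta_\kh$. Thus $H^\chi$ is defined by $\Theta=k_1$ and $z=k_1+k_2$. Since $k\neq0$, we have
\[H^0(\Fl,\cF)=0,\qquad H^1(\Fl,\cF)=H^\chi,\qquad M_{\mu,1}=H^\chi_\mu.\]
See \cite[4.2.8, 5.1.1, 5.1.3, 5.1.11, 5.4.1]{Pan22}.

Let $t^{k_2}$ be the global unit made from the Weil pairing in \cite[5.3.9]{Pan22}. It is killed by $\mathfrak{sl}_2$. By \cite[Lemma 5.1.2]{Pan22}, sections of $\cF$ on $\A^1$ are locally convergent series
\[t^{k_2}(e_1/e'_1)^{-k}\sum_ic_i(x-x')^i.\]
Here $c_i,x',e'_1$ have a common finite level, and $x',e'_1$ are close to $x,e_1$. Near $\infty$ the same holds with $y,e_2$ in place of $x,e_1$. Differentiating gives
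\begin{equation}\label{twisted}
h=-2xu^+-k,\qquad u^-=-x^2u^+-kx\qquad\text{on }\cF|_{\A^1}.
\end{equation}
We define $\omega^\chi=\cF^{\kn}|_{\A^1}$. On $U'_m$ it equals $t^{k_2}(e_1/e'_1)^{-k}\cO^{\sm}$, by \cite[Proposition 5.2.12]{Pan22}. For integral $k$, multiplication by $t^{-k_2}e_1^k$ identifies it with the sheaf of finite level sections of $\omega^k$.

A section $s\in\omega^\chi(S_m)$ defines a class $[s]_c\in H^1_c(\omega^\chi)$, whose image in $H$ is $[s]$. Every class in $H^1_c(\omega^\chi)$ has this form. Indeed, a class vanishes on some neighbourhood $U_m$ of $\infty$. It also vanishes on $U'_m$, because $H^1(U'_m,\cO^{\sm})=0$ by the proof of \cite[Lemma 5.3.5]{Pan22}. So the Mayer--Vietoris sequence applies.
\end{para}

\begin{para}\label{panseq}
Let $A$ be the stalk of $\cF$ at $\infty$. By definition $M^\dagger_\chi=A/yA$. By \cite[(5.2.1), Proposition 5.2.10]{Pan22}, we have $u^+A\subset yA$ and an equivariant exact sequence
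\[0\to H^1(\Fl,\cF^{\kn})\to(H^\chi)^{\kn}\xrightarrow{\partial}(A/u^+A)\otimes\kn^*\to0.\]
We trivialize $\kn^*$ using $u^+$. With a suitable choice of sign, the edge map $\partial$ has its usual description: if $g\in\cF(S_m)$ and $u^+g$ is the restriction of $\eta\in\cF(U_m)$, then $\partial[g]$ is the class of $\eta$.

Put $\mu'=(k_2-1,k_1+1)$. By \cite[Theorem 5.2.15]{Pan22} and its proof, the sequence is the direct sum of its parts of weights $\mu$ and $\mu'$. These are
\begin{equation}\label{ses}
0\to H^1(\Fl,\cF^{\kn})\to M_{\mu,1}\xrightarrow{\partial}(yA/u^+A)\otimes\kn^*\to0
\end{equation}
and an isomorphism
\begin{equation}\label{muprime}
H^\chi_{\mu'}\xrightarrow{\ \sim\ }(A/yA)\otimes\kn^*.
\end{equation}
\end{para}

\begin{lem}\label{sencont}
For every $n$, the map $\Theta:\tilde H^{G_n\an}\to\tilde H$ is continuous.
\end{lem}

\begin{proof}
By Lemma \ref{baire} there are $n'$ and $c$ such that every $v\in\tilde H^{G_n\an}$ equals $[g]$ for some $g\in\cO(S_0)^{G_{n'}\an}$ with $\|g\|_{G_{n'}}\leq c\|v\|_{G_n}$. Now use $\Theta v=[(\diag(1,0)+xu^+)g]$.
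\end{proof}

\subsection{The stalk at infinity}
\begin{para}\label{modseq}
Fix a finite level section $e'_2$ over $U_0$ with
\[\max(1,|k|)\,\|e_2/e'_2-1\|\leq p^{-2},\]
and put $\epsilon=t^{k_2}(e_2/e'_2)^{-k}\in\cF(U_0)$. For $n$ large relative to $m$, let $M_{m,n}$ be the Banach space $\epsilon\,\cO(U_m)^{G_n}$. Let $M\subset A$ be the union of the images of the $M_{m,n}$. For $f$ in any of these spaces we have
\begin{equation}\label{onM}
u^-f=0,\qquad hf=kf,\qquad u^+(fy^i)=-(k+i)fy^{i+1}.
\end{equation}
A sequence in $M$ is called \emph{moderate} if it is the image of a moderate sequence in some $M_{m,n}$. Let $\sS_\chi$ be the space of such sequences.
\end{para}

\begin{lem}\label{taylor}
The map $(f_i)\mapsto\sum_if_iy^i$ is a bijection $\sS_\chi\to A$. In particular $M$ is the kernel of $u^-$ on $A$, and $M\to M^\dagger_\chi$ is bijective.
\end{lem}

\begin{proof}
Choose moderate lifts $f_i\in M_{m,n}$. For $m'$ large and then $n'$ large, the series converges in $\cO(U_{m'})^{G_{n'}\an}$, because $\|y\|_{G_{n'}}=p^{-m'}$ there. Its sum is a section of $\cF$. The ring $\cO(U_m)^{G_n}$ is noetherian, so its elements with zero germ at $\infty$ all vanish on a single $U_{m'}$. Hence the germ of the sum does not depend on the lifts.

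The map is injective, since for $f=\sum f_iy^i$ we have
\[f_i=\sum_{l\geq0}\frac{(-y)^l(u^-)^{l+i}f}{l!\,i!}\]
on every sufficiently small $U_{m'}$. Surjectivity is the description of $A$ in the proof of \cite[Proposition 5.2.10]{Pan22}: one restricts an expansion in powers of $y-y'$ to a small $U_{m'}$ and re-expands it in powers of $y$.
\end{proof}

We identify $M$ with $M^\dagger_\chi$, and we write $\beta*f$ for the resulting action of $\beta\in B$ on $M$. For $c\in\cO^{\sm}_\infty$ we have $\beta*(\epsilon c)=(\beta*\epsilon)\beta(c)$. So this action preserves moderate sequences, and $\beta=\mat ab0d$ acts on $\sS_\chi$ by $(f_i)\mapsto((a/d)^i\beta*f_i)$.

\begin{prop}\label{stalk}
The maps $(f_i)\mapsto\sum f_iy^i$ and $(f_i)\mapsto\sum f_iy^{i+1}$ induce isomorphisms
\[\ker d_k\cong A^{\kn},\qquad\coker d_k\cong(yA/u^+A)\otimes\kn^*.\]
They are equivariant for $B$, the Hecke operators away from $p$, and the stabilizer of $\mu$ in $G_{\Q_p}$.
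\end{prop}

\begin{proof}
Bijectivity follows from Lemma \ref{taylor} and \eqref{onM}. The Hecke and Galois actions commute with $y$ and $u^-$, so they act coefficient by coefficient. The matrix $\diag(a,d)$ preserves $M$, multiplies $y$ by $a/d$, and acts on $\kn^*$ by $d/a$. It remains to consider $n_b$.

For $f\in M$, \eqref{onM} gives
\[u^-(n_bf)=n_b(u^--bh-b^2u^+)f=-kb(1+by)^{-1}n_bf.\]
Thus $(1+by)^kn_bf$ lies in $M$, and so it equals $n_b*f$. Therefore
\[n_b(fy^i)=(n_b*f)\,y^i(1+by)^{-k-i}.\]
This proves equivariance on $\ker d_k$. It also shows that the coefficient of $y^{l+1}$ in $n_b\sum f_iy^{i+1}$ is
\[n_b*f_l+(k+l)\sum_{j=1}^l\frac{(-b)^j}j\binom{k+l-1}{j-1}\,n_b*f_{l-j}.\]
As $l$ varies, the last sum is a moderate sequence, because $|j!|\geq p^{-j/(p-1)}$. So the second term lies in the image of $d_k$.
\end{proof}

\begin{thm}\label{exact}
There is an exact sequence
\[0\to\ker d_k\to H^1_c(\omega^\chi)\to M_{\mu,1}\xrightarrow{\partial}\coker d_k\to0,\]
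equivariant for the actions in Proposition \ref{stalk}. If $k=-a$ is a negative integer, the image of the first map consists of the classes $[fy^a]_c$ with $f\in M$.
\end{thm}

\begin{proof}
The quotient of $\cF^{\kn}$ by $j_!\omega^\chi$ is the skyscraper sheaf at $\infty$ with stalk $A^{\kn}$. As $H^0(\Fl,\cF)=0$, we get an exact sequence
\[0\to A^{\kn}\to H^1_c(\omega^\chi)\to H^1(\Fl,\cF^{\kn})\to0.\]
Up to sign, its first map sends a germ to the class of its restriction to $S_m$ for large $m$. Combine this with \eqref{ses} and Proposition \ref{stalk}.
\end{proof}

\begin{rem}\label{integral}
A non-zero integer $l$ satisfies $|l|\geq1/|l|_\infty$. So for $k=-a<0$, the image of $d_k$ is the space of moderate sequences with $f_a=0$. In this case $\ker\partial=H^1(\Fl,\cF^{\kn})$ is the space of classical classes of weight $-a$, by \cite[5.3.12]{Pan22}. If $k$ is an integer $\geq2$, or is non-integral and not Liouville, then $d_k$ is bijective.
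\end{rem}

\subsection{Explicit classes}
\begin{para}\label{lift}
We lift a sequence $(f_i)\in\sS_\chi$ to $M_{\mu,1}$. The formal solution $-\sum f_iy^i/(k+i)$ of $u^+g=\sum f_iy^{i+1}$ may diverge, so we correct each term by a section of $\omega^\chi$.

Choose $m,n$ and lifts $f_i\in M_{m,n}$ with $p^{-mi}\|f_i\|\to0$. Choose $y'\in\cO^{\sm}(S_m)$ with $\max(1,|k|)\,\|y/y'-1\|\leq p^{-2}$. After enlarging $n$, we may assume that $\epsilon$ and $y$ on $U_m$, and $x$ and $y/y'-1$ on $S_m$, are $G_n$-analytic with analytic norm equal to the supremum norm. Then $\ell=\log(y/y')$ is $G_n$-analytic on $S_m$. It is killed by $\theta_\kh$, and $u^+\ell=-y$. For $|\kappa|\leq\max(1,|k|)$ put
\[Q(\kappa)=\sum_{j\geq1}\frac{\kappa^{j-1}(-\ell)^j}{j!},\qquad\text{so that}\quad\kappa Q(\kappa)=e^{-\kappa\ell}-1.\]
This is a continuous function of $\kappa$ with values in the unit ball of $\cO(S_m)^{G_n\an}$, and $u^+Q(\kappa)=ye^{-\kappa\ell}$. Hence
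\begin{equation}\label{defg}
g=\sum_{i\geq0}f_iy^iQ(k+i)
\end{equation}
converges in $\cO(S_m)^{G_n\an}$ to a section of $\cF$.
\end{para}

\begin{prop}\label{normal}
We have $u^+g=\sum f_iy^{i+1}$. The class $[g]$ lies in $M_{\mu,1}$, and $\partial[g]$ is the class of $(f_i)$. Consequently every $v\in M_{\mu,1}$ can be written as $[s]+[g]$, with $g$ as in \eqref{defg} and $s\in\omega^\chi(S_{m'})$ for some $m'$.
\end{prop}

\begin{proof}
By \eqref{onM},
\[u^+\big(f_iy^iQ(k+i)\big)=f_iy^{i+1}\big(e^{-(k+i)\ell}-(k+i)Q(k+i)\big)=f_iy^{i+1}.\]
So $u^+g$ and $xu^+g$ extend to $U_m$. Hence $u^+[g]=0$, and $h[g]=-k[g]$ by \eqref{twisted}. Thus $[g]\in M_{\mu,1}$, and $\partial[g]$ is given by \ref{panseq}. The last assertion follows from Theorem \ref{exact} and \ref{sheaf}.
\end{proof}

\begin{thm}\label{limits}
\leavevmode
\begin{enumerate}
\item Suppose $k\notin\Z_{\leq0}$, and write $v\in M_{\mu,1}$ as in Proposition \ref{normal}. Then $s_i=f_iy^i(y'/y)^{k+i}$ is a section of $\omega^\chi$ on $S_m$, and
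\begin{equation}\label{series}
v=[s]+\sum_{i\geq0}\frac{[s_i]}{k+i}\qquad\text{in }H.
\end{equation}
In particular $H^1_c(\omega^\chi)$ is dense in $M_{\mu,1}$. The sum lies in $H^1_c(\omega^\chi)$ if and only if $(f_i/(k+i))$ is moderate.
\item Suppose $k\in\Z_p$. Then $M_{\mu,1}$ is the set of limits in $H$ of sequences of classical classes whose weights tend $p$-adically to $k$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $s_i=f_iy^ie^{-(k+i)\ell}$, so $u^+s_i=0$. The $i$-th term of \eqref{defg} is $(s_i-f_iy^i)/(k+i)$, and $[f_iy^i]=0$. This gives \eqref{series}. The rest of (1) follows from Theorem \ref{exact}.

For (2), a limit of such a sequence lies in $M_{\mu,1}$ by \ref{norms} and Lemma \ref{sencont}. Conversely, let $v=[s]+[g]$ be as in Proposition \ref{normal}. Choose a finite level section $e'_1$ over $S_{m'}$ with $\|e_1/e'_1-1\|\leq p^{-2}$. For $\kappa\in\Z_p$ put
\begin{gather*}
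s(\kappa)=s\,(e_1/e'_1)^{k-\kappa},\qquad f_i(\kappa)=f_i\,(e_2/e'_2)^{k-\kappa},\\
g(\kappa)=\sum_if_i(\kappa)y^iQ(\kappa+i).
\end{gather*}
These are data of the same kind for the weight $(k_2-\kappa,k_2)$. For one large $n$, they are continuous in $\kappa$ for $\|\cdot\|_{G_n}$, and the series converges uniformly in $\kappa$.

Let $a$ run through positive integers tending to infinity with $-a\to k$ in $\Z_p$. Put
\[v^{(a)}=[s(-a)]+\big[g(-a)-f_a(-a)y^aQ(0)\big].\]
The second class is attached, in weight $-a$, to a sequence whose $a$-th entry is zero. So $v^{(a)}$ is classical by Remark \ref{integral}. The subtracted term tends to $0$ by uniform convergence. Hence $v^{(a)}\to v$ in $\tilde H^{G_n\an}$.
\end{proof}

\subsection{Cohomology with compact support}
\begin{para}
For $f\in M_{m,n}$ we have $u^+(xf)=(1-k)f$ and $h(xf)=(k-2)xf$ on $S_m$. So $[xf]$ lies in $H^\chi_{\mu'}$, and \eqref{muprime} sends it to $(1-k)f$. We obtain a well-defined bijection
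\[\iota:M\xrightarrow{\ \sim\ }H^\chi_{\mu'},\qquad f\mapsto[xf].\]
\end{para}

\begin{lem}\label{reflect}
If $(\iota(f_i))$ is a moderate sequence in $\tilde H^{G_n\an}$, then $(f_i)$ is moderate in $M$.
\end{lem}

\begin{proof}
The space $X=H^\chi_{\mu'}\cap\tilde H^{G_n\an}$ is closed in $\tilde H^{G_n\an}$, by Lemma \ref{sencont}. It is covered by the images of the countably many continuous maps $M_{m',n'}\to\tilde H$ induced by $\iota$. Apply Lemma \ref{baire}, and use that $\iota$ is injective on $M$.
\end{proof}

Multiplication by $P\in\cA_\mu$ is a map of sheaves $j_!\omega^\chi\to\cF$. For $c\in H^1_c(\omega^\chi)$, let $\Psi_c(P)\in H^\chi$ be the image of $c$ under this map. If $c=[s]_c$ with $s\in\omega^\chi(S_m)$, then $\Psi_c(P)=[Ps]$. Comparing \eqref{vermaact} with \eqref{twisted} shows that $\Psi_c$ is $\kg$-equivariant. It is continuous because $(x^is)$ is moderate for some $\|\cdot\|_{G_n}$.

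\begin{thm}\label{hom}
The map $c\mapsto\Psi_c$ is an isomorphism
\[H^1_c(\omega^\chi)\xrightarrow{\ \sim\ }\Hom^{\mathrm{cont}}_{\kg}(\cA_\mu,H^\chi).\]
In particular, if $k\notin\Z_{\leq0}$, then $H^1_c(\omega^\chi)$ is the space of moderate vectors in $M_{\mu,1}$.
\end{thm}

\begin{proof}
Let $\Phi$ be an element of the right hand side, and put $v=\Phi(1)\in M_{\mu,1}$. The main step is to prove $\partial v=0$. After subtracting some $\Psi_c$ from $\Phi$, we may assume that $v=[g]$ with $g$ as in \eqref{defg}.

Whenever $k+j\neq0$ for all $0\leq j<i$, put
\[g_i=g+\sum_{j<i}\frac{f_jy^j}{k+j},\qquad\text{so that}\quad u^+g_i=\sum_{j\geq i}f_jy^{j+1}.\]
By \eqref{twisted},
\[u^-(x^ig_i)=-(k+i)x^{i+1}g_i-xf_i-\sum_{j>i}f_jy^{j-i-1}.\]
The last sum extends to $U_m$. Hence
\begin{equation}\label{step}
u^-[x^ig_i]=-(k+i)[x^{i+1}g_i]-\iota(f_i).
\end{equation}
If $k+i\neq0$, the right hand side is $-(k+i)[x^{i+1}g_{i+1}]$. By induction, $\Phi(x^i)=[x^ig_i]$ as long as $g_i$ is defined.

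\emph{Suppose first that $k\notin\Z_{\leq0}$.} For every $i$ we have
\begin{equation}\label{isolate}
\frac{\iota(f_i)}{k+i}=\Phi(x^{i+1})-[x^{i+1}g]-\sum_{j<i}\frac{[x^{i+1-j}f_j]}{k+j}.
\end{equation}
Let $I$ be the set of $i\geq1$ with $|k+i|<1/i$. For $i\in I$ and $0\leq j<i$ we have $|i-j|\geq1/i>|k+i|$, and so
\[|k+j|=|i-j|\geq1/i.\]
By Lemma \ref{upgrade} and the choices in \ref{lift}, there are therefore $n,c,R$ such that the right hand side of \eqref{isolate} has $G_n$-analytic norm at most $cR^i$ for all $i\in I$. By Lemma \ref{reflect}, the sequence equal to $f_i/(k+i)$ on $I$ and to $0$ elsewhere is moderate. For $i\geq1$ outside $I$ we have $|k+i|^{-1}\leq i$. So the whole sequence $(f_i/(k+i))$ is moderate, which means that $\partial v=0$.

In this case $\Phi$ is determined by $\Phi(1)$, and $H^1_c(\omega^\chi)\to\ker\partial$ is bijective. The isomorphism follows, and Lemma \ref{upgrade} gives the last assertion of the theorem.

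\emph{Suppose now that $k=-a$ with $a\geq1$.} Since $u^-x^a=0$, equation \eqref{step} for $i=a$ gives $\iota(f_a)=0$. So $\partial v=0$ by Remark \ref{integral}. Subtracting another $\Psi_c$, we may assume $\Phi(1)=0$. Then $\Phi$ kills $1,x,\dots,x^a$. It is determined by $\Phi(x^{a+1})$, which lies in $H^\chi_{\mu'}$ and hence equals $\iota(f)$ for some $f\in M$. For $c=[fy^a]_c$ we have $\Psi_c(1)=0$ and $\Psi_c(x^{a+1})=\iota(f)$. Thus $\Phi=\Psi_c$, which proves surjectivity. Finally, if $\Psi_c=0$, then $c=[fy^a]_c$ for some $f$ by Theorem \ref{exact}. Then $\iota(f)=0$, and so $c=0$.
\end{proof}

\begin{cor}\label{fs}
If $k\notin\Z_{\leq0}$, every generalized eigenvector of $U_p$ in $M_{\mu,1}^{N_0}$ with non-zero eigenvalue lies in $H^1_c(\omega^\chi)$.
\end{cor}

\begin{proof}
Combine Theorem \ref{hom} with Proposition \ref{stable}.
\end{proof}

\section{Applications to Hecke eigenspaces}\label{sec4}
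From now on $k\notin\Z$. Except in Theorem \ref{sharp}, $k_1$ and $k_2$ lie in a finite extension $E\subset C$ of $\Q_p$, which we enlarge when convenient.

\subsection{Formal solutions}
\begin{para}\label{formal}
Let $\cR^r$ be the ring of analytic functions over $E$ on the annulus $r\leq|T|<1$, and let $\cR=\bigcup_r\cR^r$ be the Robba ring. Put $\tau=\log(1+T)$ and $\Gamma=\{\sigma_a:a\in\Z_p^\times\}$. Let $D$ be a $(\varphi,\Gamma)$-module of rank two over $\cR$. For $r$ close to $1$ it comes from a free module $D^r$ over $\cR^r$. The derivative of the action of $\Gamma$ is a connection $\nabla$ on $D^r$; see \cite{Ber02}.

Let $\zeta\in\mu_{p^\infty}$ satisfy $|\zeta-1|>r$. The substitution $1+T=\zeta e^\tau$ makes $\tau$ a local coordinate at $\zeta-1$. In a basis of $D^r$ we have $\nabla=\tau\frac d{d\tau}+\Xi(\tau)$, with $\Xi$ a matrix of convergent power series. The matrix $\Xi(0)$ represents the Sen operator.

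Assume that $\Xi(0)$ has eigenvalues $k_1+1$ and $k_2$. For $j\geq1$, the matrix $\Xi(0)+j-k_1-1$ has eigenvalues $j$ and $k+j-1$, so it is invertible. Hence the equation
\begin{equation}\label{ode}
\nabla e=(k_1+1)e
\end{equation}
has a one-dimensional space of solutions in $D^r\otimes_{\cR^r}E(\zeta)[[\tau]]$. A non-zero solution does not vanish at $\tau=0$.
\end{para}

\begin{defn}
We say that $D$ is \emph{$\mu$-convergent} if the coordinates of this solution have positive radius of convergence.
\end{defn}

The actions of $\Gamma$ and $\varphi$ carry solutions at one root of unity to solutions at the others. So the condition does not depend on $\zeta$, provided its order is large.

\subsection{Moderate vectors and the local Langlands correspondence}
\begin{para}\label{colmez}
Let $V$ be an absolutely irreducible two-dimensional $E$-representation of $G_{\Q_p}$ whose Sen operator has eigenvalues $k_1+1$ and $k_2$. Put $D=D_{\mathrm{rig}}(V)$ and $\check D=D_{\mathrm{rig}}(V^*(1))$. There is a perfect equivariant pairing $\langle\ ,\ \rangle:\check D\times D\to\cR(1)$. Let $\Pi=\Pi(V)$ be Colmez's admissible unitary representation of $G$. Then $\Pi^{\la}$ is reflexive, and its dual is a Fr\'echet space. We use three facts.

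\begin{enumerate}
\item[(a)] For $r$ close to $1$ there is a continuous map $\Res:(\Pi^{\la})^*\to\check D^r$ whose image contains a basis of $\check D^r$, and
\[\Res\big(\mat ab01\nu\big)=(1+T)^b\sigma_a(\Res\nu),\qquad a\in\Z_p^\times,\ b\in\Z_p.\]
This is the embedding $(\Pi^{\la})^*\subset\check D\boxtimes\mathbb P^1$ followed by restriction to $\Z_p$. The image of $\Pi^*$ is Colmez's module $D^\natural$ for $V^*(1)$, which spans the overconvergent $(\varphi,\Gamma)$-module. See \cite[Chapters II and V]{Col10} and \cite{CD14}, and \cite[\S1.2]{Dos12} for a summary.

\item[(b)] On $\Pi^{\la}$, the element $z$ acts by $k_1+k_2$, and $u^+u^-+u^-u^++h^2/2$ acts by $((k-1)^2-1)/2$. See \cite[Th\'eor\`emes 1.1 and 1.2]{Dos12}.

\item[(c)] (The Kirillov model.) Put $E_\infty=E\otimes_{\Q_p}\Q_p(\mu_{p^\infty})$. Let $D^+_{\mathrm{dif}}$ be Fontaine's module of $V$, and put $D^-_{\mathrm{dif}}=D^+_{\mathrm{dif}}[1/\tau]/D^+_{\mathrm{dif}}$. Consider the vectors $v\in\Pi$ that are killed by a power of $n_{p^j}-1$ for some $j$ and span a finite-dimensional space under $\diag(\Z_p^\times,1)$. There is a linear injection $v\mapsto\phi_v$ from these vectors to the functions $\Q_p^\times\to D^-_{\mathrm{dif}}$ satisfying $\phi(a\xi)=\sigma_a\phi(\xi)$ for $a\in\Z_p^\times$. It is equivariant for the mirabolic group $P=\mat{\Q_p^\times}{\Q_p}01$, which acts on functions by
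\[\big(\mat ab01\phi\big)(\xi)=\varepsilon'(b\xi)e^{\tau b\xi}\phi(a\xi).\]
Here $\varepsilon':\Q_p\to\mu_{p^\infty}$ is a character with kernel $\Z_p$. This is due to Colmez \cite[Chapter VI]{Col10}; see \cite[Proposition 7.6]{DLB17}.
\end{enumerate}
\end{para}

\begin{lem}\label{socle}
Let $w\in\Pi^{\la}_\mu$ be an eigenvector of $n_1$ whose eigenvalue is a non-trivial $p$-power root of unity in $E$. Then $w$ lies in every non-zero $P$-stable subspace $Y$ of $\Pi^{\la}_\mu$.
\end{lem}

\begin{proof}
A vector $v\in\Pi^{\la}_\mu$ is fixed by $n_b$ for $b$ near $0$, and $\diag(a,1)v=a^{k_1}v$ for $a$ near $1$. So $\phi_v$ is defined and takes values in
\[\mathcal L=(\tau^{-1}D^+_{\mathrm{dif}}/D^+_{\mathrm{dif}})^{\nabla=k_1}.\]
This module is free of rank one over $E_\infty$, because the eigenvalues $k_1$ and $k_2-1$ of $\nabla$ on $\tau^{-1}D^+_{\mathrm{dif}}/D^+_{\mathrm{dif}}$ are distinct.

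We view $Y$ as a space of functions and argue as for smooth Kirillov models. Averaging over $\{n_b:b\in p^j\Z_p\}$ is a finite sum, and it multiplies a function by the characteristic function of $p^{-j}\Z_p$. Using also $\diag(p,1)$, we see that $Y$ contains non-zero functions supported on $\Z_p^\times$. Their values at $1$ form a non-zero $E$-subspace of $\mathcal L$ that is stable under $\Gamma$ and under multiplication by $1\otimes\mu_{p^\infty}$. Now $E_\infty$ is a finite product of fields, permuted transitively by $\Gamma$. So this subspace is $\mathcal L$. Hence $Y$ contains every $\Gamma$-equivariant $\mathcal L$-valued function supported on a single coset of $\Z_p^\times$.

The function $\phi_w$ is of this kind. Indeed, it vanishes at $\xi$ unless $\varepsilon'(\xi)$ has the same order as the eigenvalue of $w$.
\end{proof}

\begin{thm}\label{local}
The space $\Pi^{\la}_\mu$ is non-zero. It contains a non-zero moderate vector if and only if $D$ is $\mu$-convergent.
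\end{thm}

\begin{proof}
Take $r$ as in (a) and $\zeta$ of large order, and enlarge $E$ so that $\zeta\in E$. Let $e\neq0$ be a formal solution of \eqref{ode} at $\zeta-1$. For $\nu\in(\Pi^{\la})^*$ write, in the standard basis of $\cR(1)$,
\[F_\nu(\tau)=\langle\Res\nu,e\rangle=\sum_{i\geq0}w_i(\nu)\tau^i.\]
Each $w_i$ is a continuous linear form on $(\Pi^{\la})^*$, hence a vector of $\Pi^{\la}$. (These are vectors of Colmez's Kirillov model, written in dual form.) We have $w_0\neq0$, because $e(0)\neq0$ and the image of $\Res$ contains a basis.

By (a), the operators $n_1$, $u^+$ and $a^+=(z+h)/2$ on $(\Pi^{\la})^*$ correspond to $1+T$, $\tau$ and $\nabla$ on $\check D^r$. The connection on $\cR(1)$ is $\tau\frac d{d\tau}+1$. Hence
\[F_{n_1\nu}=\zeta e^\tau F_\nu,\qquad F_{u^+\nu}=\tau F_\nu,\qquad F_{a^+\nu}=\Big(\tau\frac d{d\tau}-k_1\Big)F_\nu.\]
Dualizing, and putting $w_{-1}=0$, we get
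\[n_1w_0=\zeta^{-1}w_0,\qquad u^+w_i=-w_{i-1},\qquad a^+w_i=(k_1-i)w_i.\]
So $w_0\in\Pi^{\la}_\mu$ and $hw_i=-(k+2i)w_i$. Then (b) gives $u^-u^+w_i=-i(k+i-1)w_i$, that is, $u^-w_{i-1}=i(k+i-1)w_i$. Therefore
\[\Phi_{w_0}(x^i)=(-1)^i\,i!\,w_i.\]
Since $p^{-i/(p-1)}\leq|i!|\leq1$, the vector $w_0$ is moderate exactly when the sequence $(w_i)$ is.

Suppose that $e$ converges, say on the disc $|\tau|\leq p^{-l}$ with $l$ large. Then every $F_\nu$ converges on this disc, so $p^{li}w_i(\nu)\to0$ for every $\nu\in\Pi^*$. By the uniform boundedness principle, $(p^{li}w_i)$ is bounded in $\Pi$. Thus $w_0$ is moderate.

Conversely, suppose that there is a non-zero moderate vector. Then $w_0$ is moderate, by Proposition \ref{stable} and Lemma \ref{socle}. By Lemma \ref{upgrade}, $(w_i)$ is moderate in some $\Pi^{G_n\an}$. So $F_\nu$ has positive radius of convergence for every $\nu\in(\Pi^{\la})^*$. Choose $\nu_1,\nu_2$ mapping to a basis of $\check D^r$. Then $F_{\nu_1},F_{\nu_2}$ are the coordinates of $e$ in the dual basis, so $e$ converges.
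\end{proof}

\subsection{Trianguline modules}
For a continuous character $\delta:\Q_p^\times\to E^\times$, let $\cR(\delta)=\cR e_\delta$, with $\varphi e_\delta=\delta(p)e_\delta$ and $\sigma_ae_\delta=\delta(a)e_\delta$. Let $w(\delta)$ be the derivative of $\delta$ at $1$, so that $\nabla e_\delta=w(\delta)e_\delta$. The Gauss sum calculation below is the one that underlies Perrin-Riou's interpolation formulas.

\begin{prop}\label{triang}
Suppose that $k$ is Liouville. Let
\[0\to\cR(\delta_1)\to D\to\cR(\delta_2)\to0\]
be an extension with $w(\delta_1)=k_2$ and $w(\delta_2)=k_1+1$. Then $D$ is $\mu$-convergent if and only if the extension splits.
\end{prop}

\begin{proof}
If the extension splits, then $e_{\delta_2}$ is a convergent solution. For the converse, twist so that $\delta_2=1$, and write $\delta=\delta_1$. Then $\delta$ has weight $s=k-1\in\Z_p\setminus\Z$, and \eqref{ode} becomes $\nabla e=0$. The space of extensions of $\cR$ by $\cR(\delta)$ is one-dimensional, by \cite{Col08} and \cite[Proposition 6.2.8]{KPX14}. So all non-split extensions are isomorphic as $(\varphi,\Gamma)$-modules. It is therefore enough to construct one extension with a divergent solution.

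\emph{Construction.} Write $\Z_p^\times=\Delta\times(1+2p\Z_p)$ with $\Delta$ finite. Let $a\mapsto\langle a\rangle$ be the second projection, and put $\gamma=1+2p$. Put $\alpha=\delta(p)$, and choose $N\geq0$ with $|\alpha p^N|<1$. Let $\cR^+$ be the ring of functions on the open unit disc. Define
\[\Lambda=\prod_{i=0}^{N-1}\big(\sigma_\gamma-\delta(\gamma)\gamma^i\big)\sum_{a\in\Delta}\sigma_a,\qquad f=\Lambda\big((1+T)e_\delta\big)\in\cR^+e_\delta.\]
Then $f$ is fixed by $\Delta$ and killed by the usual left inverse $\psi$ of $\varphi$. It is divisible by $T^N$, since $\sigma_\gamma$ acts on $\tau^ie_\delta$ by $\delta(\gamma)\gamma^i$. On each closed disc of radius less than $1$ we have $|\varphi^m(T)|=O(p^{-m})$. Hence
\[F=\sum_{m\geq0}\varphi^m(f)\]
converges in $\cR^+e_\delta$, and $(\varphi-1)F=-f$.

The operator $\sigma_\gamma-1$ is bijective on the $\Delta$-invariants of $\cR(\delta)^{\psi=0}$, by \cite[Theorem 3.1.1]{KPX14}. So there is a $\Delta$-invariant $F'$ with $(\sigma_\gamma-1)F'=(\varphi-1)F$. The pair $(F',F)$ is a cocycle in the Herr complex. It defines an extension $D=\cR(\delta)\oplus\cR\tilde e$ in which $\Delta$ fixes $\tilde e$ and
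\[\sigma_\gamma\tilde e=\tilde e+F,\qquad\varphi\tilde e=\tilde e+F'.\]

\emph{Small denominators.} Since $k$ is Liouville, there is an infinite set $J$ of positive integers along which $|s+j|^{1/j}\to0$. We may assume that $J$ lies in one residue class modulo $|\Delta|$. Then there is a finite order character $\eta$ of $\Z_p^\times$ with
\[\delta(a)a^j=\eta(a)\langle a\rangle^{s+j}\qquad(a\in\Z_p^\times,\ j\in J).\]
Let $\zeta$ have order $p^n$, where $n$ is so large that \ref{formal} applies and $\eta$ factors through $(\Z/p^n)^\times$.

Take Taylor expansions at all the points $\zeta^c-1$, $c\in(\Z/p^n)^\times$, at once. This gives a map from $\cR^re_\delta$ to $\prod_cC[[\tau]]e_\delta$. It is $\Gamma$-equivariant for the $C$-linear action
\[(\sigma_aZ)_c(\tau)=\delta(a)Z_{ca}(a\tau)\]
on tuples $Z=(Z_c(\tau)e_\delta)_c$. For $j\in J$ put $L_j(Z)=\sum_c\eta(c)Z_c^{(j)}(0)$. Then
\begin{equation}\label{Lj}
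L_j(\sigma_aZ)=\langle a\rangle^{s+j}L_j(Z).
\end{equation}
At each point $\zeta^c-1$ there is a unique formal solution of $\nabla e=0$ of the form $\tilde e-Z_ce_\delta$. By uniqueness this family of solutions is $\Gamma$-invariant, so $(\sigma_\gamma-1)Z=F$. Since $|\gamma^{s+j}-1|\leq|s+j|$, equation \eqref{Lj} gives
\begin{equation}\label{lower}
|L_j(Z)|\geq|L_j(F)|/|s+j|\qquad(j\in J).
\end{equation}

\emph{The numerators.} Put $\mathcal G_m=\sum_c\eta(c)\zeta^{cp^m}$. Applying $L_j$ to each term of $F$ and using \eqref{Lj}, we find
\[L_j(F)=|\Delta|\prod_{i=0}^{N-1}\big(\gamma^{s+j}-\delta(\gamma)\gamma^i\big)\cdot\sum_{m\geq0}(\alpha p^j)^m\mathcal G_m.\]
Along $J$, the product tends to $\prod_i(1-\delta(\gamma)\gamma^i)$. This is non-zero because $s\notin\Z$.

We have $|\mathcal G_m|\leq1$, and the $\mathcal G_m$ are not all zero. Indeed, if $\eta$ has conductor $p^l$ with $0\leq l\leq n$, then $\mathcal G_{n-l}$ is a non-zero multiple of its Gauss sum. Let $m_0$ be the least index with $\mathcal G_{m_0}\neq0$. For large $j$, the term $m=m_0$ dominates the last sum. Thus there is a constant $c_1>0$ with $|L_j(F)|=c_1p^{-m_0j}$ for all large $j\in J$.

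By \eqref{lower}, $|L_j(Z)|^{1/j}\to\infty$ along $J$. So some $Z_c$ has radius of convergence zero.
\end{proof}

\subsection{Global results}
\begin{thm}\label{global}
Let $\lambda:\T(K^p)\to\overline\Q_p$ be such that $V=\rho_\lambda|_{G_{\Q_p}}$ is irreducible with Hodge--Tate--Sen weights $-k_1-1$ and $-k_2$. Then $\lambda$ occurs in $M_{\mu,1}$. It occurs in $H^1_c(\omega^\chi)$ if and only if $D_{\mathrm{rig}}(V)$ is $\mu$-convergent.
\end{thm}

\begin{proof}
Take $E$ large, and let $W$ be the $\lambda$-eigenspace in completed cohomology with coefficients in $E$. By \cite[6.1.1, Lemma 6.1.4, Corollary 6.3.6]{Pan22}:
\begin{itemize}
\item the $\lambda$-eigenspace of $\tilde H$ is $W\widehat\otimes_EC$;
\item $W$ is $\rho_\lambda(-1)$-isotypic as a representation of $G_\Q$;
\item $W\cong\Pi(V)^{\oplus d}$ as a representation of $G$, with $d\geq1$.
\end{itemize}
By Theorem \ref{local}, $W^{\la}_\mu$ is non-zero, and it has a non-zero moderate vector exactly when $D_{\mathrm{rig}}(V)$ is $\mu$-convergent.

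Let $0\neq v\in W^{\la}_\mu$. Then $W_0=E[G_\Q]v\subset W^{\la}_\mu$ is a finite direct sum of copies of $\rho_\lambda(-1)$. By \cite[Theorem 5.1.11]{Pan22}, $\Theta$ restricts on $W_0\otimes_EC$ to the Sen operator of $W_0$. Its eigenvalues are $k_1$ and $k_2-1$. So $W_0\otimes_EC$ meets $M_{\mu,1}$ non-trivially, and $\lambda$ occurs in $M_{\mu,1}$. If $v$ is moderate, so is every vector of $W_0\otimes_EC$, because $G_\Q$ acts by isometries commuting with $G$. In that case $\lambda$ occurs in $H^1_c(\omega^\chi)$, by Theorem \ref{hom}.

Conversely, a non-zero $\lambda$-eigenvector in $H^1_c(\omega^\chi)$ gives a non-zero moderate vector $v\in(W\widehat\otimes_EC)^{\la}_\mu$. Choose a continuous $E$-linear form $\phi:C\to E$ with $(1\otimes\phi)v\neq0$. The map $1\otimes\phi$ is continuous and $G$-equivariant. So $(1\otimes\phi)v$ is a non-zero moderate vector of $W^{\la}_\mu$.
\end{proof}

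\begin{cor}\label{missing}
Suppose that $k$ is Liouville. Suppose that $D=D_{\mathrm{rig}}(\rho_\lambda|_{G_{\Q_p}})$ is an extension as in Proposition \ref{triang}, with $|\delta_1(p)|<1$. Then $\lambda$ occurs in $M_{\mu,1}$ but not in $H^1_c(\omega^\chi)$.
\end{cor}

\begin{proof}
A direct summand of an \'etale module is \'etale, so the extension does not split. By Proposition \ref{triang}, $D$ is not $\mu$-convergent. In view of Theorem \ref{global}, it remains to show that $\rho_\lambda|_{G_{\Q_p}}$ is irreducible.

If not, $D$ has a saturated submodule $\cR(\delta)$ with $|\delta(p)|=1$ and $w(\delta)\in\{k_1+1,k_2\}$. If $w(\delta)=k_1+1$, then $e_\delta$ is a convergent solution of \eqref{ode}, which is impossible. So $w(\delta)=k_2$. The image $Fe_{\delta_2}$ of $e_\delta$ in $\cR(\delta_2)$ then satisfies $\tau\frac{dF}{d\tau}=(k-1)F$. As $k\notin\Z$, the Taylor expansion of $F$ at $\zeta-1$ vanishes, so $F=0$. By saturation $\cR(\delta)=\cR(\delta_1)$. This contradicts $|\delta_1(p)|<1$.
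\end{proof}

\begin{thm}\label{sharp}
Let $\mu\in C^2$ with $k\notin\Z$. If $k$ is not Liouville, then $H^1_c(\omega^\chi)\to M_{\mu,1}$ is an isomorphism. If $k$ is Liouville, some system of Hecke eigenvalues occurs in $M_{\mu,1}$ but not in $H^1_c(\omega^\chi)$.
\end{thm}

\begin{proof}
The first assertion follows from Theorem \ref{exact} and Remark \ref{integral}. Suppose that $k$ is Liouville, so that $k\in\Z_p$. Multiplication by $t^{k_2}$ identifies the two spaces for the weight $(-k,0)$ with those for $\mu$, and it twists both Hecke actions by the same character \cite[5.3.9]{Pan22}. So we may assume $\mu=(-k,0)$.

Let $\mathcal W$ be the component of weight space containing the weight $12$. Let $\sum c_nX^n$ be the characteristic series of $U_p$ on overconvergent forms of tame level one over $\mathcal W$. The $c_n$ are Iwasawa functions; see \cite[Appendix I]{Cole97}, and also \cite{CM98,Buz07}. Hence the number $d$ of unit eigenvalues of $U_p$ is constant on $\mathcal W$, and each non-zero $c_n$ has finitely many zeros. The cusp form of level one and weight $12$ has a $p$-stabilization of finite positive slope, so $c_n\neq0$ for some $n>d$.

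Infinitely many characters in $\mathcal W$ have derivative $k$ at $1$; they differ by characters of finite order. Choose one at which $c_n$ does not vanish. In this weight there is an overconvergent eigenform $f$ of tame level one whose $U_p$-eigenvalue $\alpha$ satisfies $0<|\alpha|<1$.

The Galois representation of $f$ is pro-modular of tame level one \cite[\S4.4]{Eme06}, hence of tame level $K^p$. So are its twists by characters of $\Gal(\Q(\mu_{p^\infty})/\Q)$, and these include its dual. Take the normalization $\rho_\lambda$ with Hodge--Tate--Sen weights $0,k-1$ that has a crystalline period with Frobenius eigenvalue $\alpha$. Such a period exists by Kisin \cite[Theorem 6.3]{Kis03}; see also \cite[Theorem 6.3.13]{KPX14}. It gives a saturated submodule $\cR(\delta_1)$ of $D_{\mathrm{rig}}(\rho_\lambda|_{G_{\Q_p}})$ with $w(\delta_1)\in\Z$ and $\delta_1(p)=p^{w(\delta_1)}\alpha$; see \cite{Col08}.

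The eigenvalues of the Sen operator are $0$ and $1-k\notin\Z$. So $w(\delta_1)=0=k_2$, and the quotient $\cR(\delta_2)$ has $w(\delta_2)=1-k=k_1+1$. As $|\delta_1(p)|=|\alpha|<1$, Corollary \ref{missing} applies to $\lambda$.
\end{proof}

\end{document}
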